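\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\dia}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}

\begin{document}
\title[Small Wronskian index and theta series]{Modular invariant spaces of small
Wronskian index, supersingular $j$-invariants and theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

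\begin{abstract}
Let $V$ be an irreducible $d$-dimensional modular invariant space of prime level.
We prove that if the sum of its effective central charge and its Wronskian index is
at most $\varepsilon d$, where $\varepsilon>0$ is an absolute constant, then $V$
belongs to one of four explicit families built from unary theta series. One of these
families is spanned by the Andrews-Gordon series. The range is optimal up to the value
of $\varepsilon$. Within this range, the result solves the Mathur-Mukhi-Sen
classification problem for congruence spaces of prime dimension whose exponents are
distinct modulo $1$. The main tool is a product formula modulo $p$ for Wronskians,
proved on the Igusa curve, which holds for every central charge and also for
composite levels.
\end{abstract}

\subjclass[2020]{11F03, 11F27, 11F33, 11G18, 17B69}
\maketitle

\section{Introduction and notation}

The characters of a strongly rational vertex operator algebra span a
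finite-dimensional space on which $\Gamma=SL(2,\Z)$ acts \cite{Zh}, and the kernel of
this action is a congruence subgroup \cite{DLN}. Mathur, Mukhi and Sen \cite{MMS}
proposed to classify rational conformal field theories by classifying such spaces
according to their dimension and the number of zeros of their Wronskian.

By a \emph{modular invariant space} we mean a $\Gamma$-stable space $V$, of finite
dimension $d$, of functions which are holomorphic in the upper half-plane $\mathbb H$,
meromorphic at the cusps and invariant under a congruence subgroup. It has a basis
$f_i\in q^{h_i}(1+q\C[[q]])$ with distinct \emph{exponents} $h_i\in\Q$. Put
$$c=c(V)=-24\min_i h_i,\qquad \ell=\ell(V)=\frac{d(d-1)}2-6\sum_i h_i .$$
For a space of characters, $c$ is the effective central charge. The Wronskian $W_V$,
formed with $\theta=q\frac{d}{dq}$, has weight $d(d-1)$ and order $\sum h_i$ at
infinity. Therefore
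\begin{equation}\label{index}
W_V^6=\Delta^{d(d-1)/2}R_V(j),
\end{equation}
where $R_V$ is a polynomial of degree $\ell$. The integer $\ell$ is the
\emph{Wronskian index}. It vanishes exactly when $V$ is the solution space of a monic
modular differential equation with holomorphic coefficients.

So far the classification has advanced one dimension at a time. For $\ell=0$ and
$d\le5$ the exponents determine the differential equation, and Kaidi, Lin and
Parra-Martinez \cite{KLP} used this to list candidate characters. For $d\geq6$ there are
accessory parameters, and their number grows quadratically with $d$. Govindarajan and
Sadanandan \cite{GoS} recently treated $d=6$, $\ell=0$, $c\le24$ by a computer search.
In arbitrary dimension, the Serre-Stark theorem \cite{SS} describes the spaces with
$c\le1$, and Eholzer and Skoruppa \cite{ES} proved a finiteness theorem for spaces
assumed to be spanned by infinite products. We know of no earlier classification which
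allows both unbounded $d$ and unbounded $c$.

Our starting point is the work of Milas \cite{Mi} and of Milas, Mortenson and Ono
\cite{MMO}. For two families of spaces with $\ell=0$ they found that a quotient of
Wronskians reduces, modulo a prime $p=2d+1$, to the polynomial of supersingular
$j$-invariants. The family in \cite{MMO} is spanned by the Andrews-Gordon series, that
is, by the characters of the $(2,p)$ Virasoro minimal model. The purpose of this paper
is to show that reduction modulo $p$ is strong enough to classify modular invariant
spaces.

Call $V$ \emph{irreducible of prime level} $p\ge5$ if its representation is
$\sigma\otimes\chi$, where $\sigma$ is a nontrivial irreducible representation of
$SL(2,\Fp)$ and $\chi$ is a character of $\Gamma$. In Section 2 we write down four such
spaces $\Theta_p(\nu,\kappa)$, all with $\ell=0$ and $c<3$. Our main result, Theorem
\ref{main}, is the following converse.

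\medskip
\noindent\emph{There is an absolute constant $\varepsilon>0$ such that every irreducible
space of prime level with $c+\ell\le\varepsilon d$ is one of the spaces
$\Theta_p(\nu,\kappa)$.}
\medskip

\noindent No positivity or integrality of the coefficients is assumed. When $d$ is prime
and the exponents are distinct modulo $1$, the hypothesis on the representation is
automatic (Corollary \ref{primed}). So, once bounds on $c$ and $\ell$ are fixed, these
spaces are classified in every sufficiently large prime dimension. The statement is false
if either $c$ or $\ell$ may be an arbitrary multiple of $d$. We do not compute
$\varepsilon$, and we do not classify spaces of composite level.

The proof rests on Theorem \ref{product}, which needs neither irreducibility nor a bound
on $c$. It says that if a prime $p\geq5$ divides the level exactly once and
$\ell<(p-1)/24$, then certain quotients of Wronskians are congruent modulo $p$ to products
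of Rogers-Ramanujan type. This expresses sums of exponents through the second Bernoulli
polynomial, and it restricts the exponents already for $d=6$.

The plan is as follows. Section 2 introduces the four families. Sections 3 and 4 concern
reduction modulo $p$ and the Igusa curve, and the product formula is proved in Section 5.
In Section 6 we find the limiting shape of the exponents when $c$ is small. Section 7
excludes the representations of dimension at least $p-1$, and Section 8 completes the
classification.

We write $e(x)=e^{2\pi ix}$, $e_p(x)=e(x/p)$ and $q=e(\tau)$, and $S$, $T$ are the usual
generators of $\Gamma$. The Eisenstein series $E_{k}$ have constant term $1$,
$\Delta=\eta^{24}$, and $D=\theta-\frac k{12}E_2$ in weight $k$. The least exponent of a
$q$-series $f$ is $\ord f$. Finally,
$$B(x)=\{x\}^2-\{x\}+\frac16=\frac1{\pi^2}\sum_{n\ge1}\frac{\cos2\pi nx}{n^2},
\qquad G=\Fp^\times/\{\pm1\}.$$

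\section{Four families of modular invariant spaces}

A character of $\Gamma$ is determined by its value at $T$ and has order dividing $12$. It
is trivial on $-1$ exactly when its order divides $6$. A nontrivial irreducible
representation $\sigma$ of $SL(2,\Fp)$ has dimension
$$\tfrac{p-1}2,\quad\tfrac{p+1}2,\quad p-1,\quad p\quad\text{or}\quad p+1,$$
and the eigenvalue $1$ of $\sigma(T)$ has multiplicity $0,1,0,1,2$ respectively. The other
eigenvalues $e_p(r)$ are simple. In the last three cases $r$ runs over $\Fp^\times$. In the
first two, $r$ runs over one coset of the squares, and this coset together with the
dimension determines $\sigma$.

Put $\chi_2=\leg{-4}{\cdot}$ and $\chi_6=\leg{12}{\cdot}$. For $\nu\in\{2,6\}$ and
$\kappa\in\{1,3\}$, let $\Theta_p(\nu,\kappa)$ be the span of
$$\vartheta_t=\eta^{-\kappa}\sum_{n\equiv\nu t\ (\mathrm{mod}\ p)}
\chi_\nu(n)\,n^{(\kappa-1)/2}\,q^{n^2/4\nu p},\qquad 0\le t\le\frac{p-1}2 .$$
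For $(\nu,\kappa)=(2,1),(6,3)$ we have $\vartheta_0=0$ and $d=(p-1)/2$. For
$(\nu,\kappa)=(2,3),(6,1)$ the function $\vartheta_0$ is a nonzero multiple of
$\eta(p\tau)^\kappa/\eta(\tau)^\kappa$, and $d=(p+1)/2$. The Andrews-Gordon series span
$\Theta_p(2,1)$.

\begin{lemma}\label{four}
The space $\Theta_p(\nu,\kappa)$ is irreducible of prime level $p$, with $\ell=0$ and
$c=\kappa-6/(\nu p)$. A nonzero $\vartheta_t$ has exponent
\begin{equation}\label{et}
e_t=\frac{(p-\nu t)^2}{4\nu p}-\frac\kappa{24}=\frac{p-\kappa}{24}+\frac p2\cdot
\begin{cases}B(t/p),&\nu=2,\\ B(2t/p)-B(t/p),&\nu=6.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The unary theta series of index $\nu p$ transform by the Weil representation on functions
on $\Z/2\nu p\Z$ \cite[\S5]{EZ}. This is the tensor product of a Weil representation of
$SL(2,\Fp)$ and a Galois conjugate of the representation for $\Z/2\nu\Z$. In the second
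factor $\chi_\nu$ spans an invariant line, by the theta expansions of $\eta^3$ and $\eta$.
The even and the odd part of the first factor are irreducible. This proves the first
claim. The leading term of $\vartheta_t$ comes from $n=\nu t-p$, which gives (\ref{et}).
Since $\sum_{t\in G}\frac p2B(t/p)=-\frac{p-1}{24}$, the exponents add up to $d(d-1)/12$ in
all four cases.
\end{proof}

The case $\delta=0$ of the next lemma is well known (cf.\ \cite{MM}).

\begin{lemma}\label{rigid}
Let $\vartheta=(\vartheta_i)$ be a basis, with distinct exponents $e_i$, of a modular
invariant space with $\ell=0$. Let $F=(F_i)$ be a weakly holomorphic vector-valued form of
weight $2n\ge0$ which transforms by the same matrices. Put
$\delta=\sum_i\max(0,e_i-\ord F_i)$. If $n+7\delta<d$, then
$$F=\sum_{k=0}^ng_kD^k\vartheta,$$
where $g_k\in\C[E_4,E_6]$ has weight $2n-2k$.
\end{lemma}

\begin{proof}
The Wronskian has no zeros in $\mathbb H$. By Cramer's rule,
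$F=\sum_{k<d}g_kD^k\vartheta$ with $g_k$ weakly holomorphic of weight $2n-2k$. Suppose that
the largest order $\mu$ of a pole of the $g_k$ is positive, and let $b_k$ be the
coefficient of $q^{-\mu}$ in $g_k$. Then $g_k=0$ for $k>n+6\mu$. The coefficient of
$q^{e_i-\mu}$ in $F_i$ is a nonzero multiple of $\pi(e_i)$, where
$$\pi(x)=\sum_k b_k\prod_{0\le a<k}(x-a/6)$$
is a nonzero polynomial of degree less than $d$. So $\pi(e_i)\neq0$ for some $i$, and hence
$\mu\le\delta$. Also $\pi(e_i)=0$ for at least $d-\delta$ indices $i$. Thus
$d-\delta\le\deg\pi\le n+6\delta$, a contradiction.
\end{proof}

\section{Wronskians modulo $p$}

Fix a prime $p\ge5$ and an isomorphism $\C\cong\C_p$. The Gauss norm
$\|\sum a_\lambda q^\lambda\|_p=\sup|a_\lambda|_p$ is multiplicative. It is finite and
attained for a weakly holomorphic form $f$ on a congruence subgroup, because such forms
are linear combinations of forms with integral coefficients. For $f\ne0$ we scale $f$ to
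have norm $1$, reduce it, and normalize the leading coefficient to be $1$. The resulting
series over $\Fb$ is denoted by $\bar f$. Clearly $\ord\bar f\ge\ord f$.

Let $V$ be fixed pointwise by $\Gamma(pM)$, where $p\nmid M$. Then
$SL(2,\Fp)\times SL(2,\Z/M\Z)$ acts on $V$. For $r\in\Fp$ let $V_r$ be the
$e_p(r)$-eigenspace of $(T,1)$. It is spanned by the $f_i$ with $h_i\in r/p+\Z_{(p)}$. Let
$W_r$ be the Wronskian of $V_r$, with $W_r=1$ if $V_r=0$, and put
$$H_r=\ord W_r,\qquad\bar H_r=\ord\bar W_r .$$
Thus $H_r$ is the sum of the exponents in the class $r/p+\Z_{(p)}$.

\begin{lemma}\label{factor}
We have $\bar W_V=\prod_r\bar W_r$. In particular,
\begin{equation}\label{defect}
\bar H_r\ge H_r,\qquad\sum_r(\bar H_r-H_r)\le\frac\ell6 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the fraction field of the ring of bounded Laurent series in $q^{1/M}$.
We have $\|\theta y\|_p\le\|y\|_p$ on $\mathcal K$. Write $y\sim y'$ if $y/y'$ is a nonzero
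constant times $1+z$ with $\|z\|_p<1$. We show by induction on the dimension that
$W_U\sim\prod W_{U_r}$ for every $U=\bigoplus_{r=0}^{p-1}U_r$ with
$U_r\subset q^{r/p}\mathcal K$.

Take $0\ne y\in U_{r_0}$, and let a prime denote the image under $\theta-\theta y/y$. Up to
constants, $W_U=yW_{U'}$ and $W_{U_{r_0}}=yW_{U'_{r_0}}$. For $r\ne r_0$ we have
$yW_{U_r'}=\pm W_{U_r}L_r(y)$, where $L_r$ is the monic operator of order $\dim U_r$ which
kills $U_r$. This operator is a product of factors $\theta-r/p-\theta z/z$ with
$z\in\mathcal K^\times$. Since $|(r_0-r)/p|_p>1$, we get $L_r(y)\sim y$. So
$W_{U'_r}\sim W_{U_r}$, and the induction is complete.

Finally, $\ord\bar W_V\le d(d-1)/12$ by (\ref{index}), and (\ref{defect}) follows.
\end{proof}

\begin{remark}
Let $V$ be irreducible of prime level $p=2d+1$ with $\ell=0$. Applied to the spaces $V$ and
$\theta V$, this argument shows that the weight $p-1$ form $W_{\theta V}/W_V$ reduces to the
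Hasse invariant. For $V=\Theta_p(2,1)$ this is the supersingular congruence of \cite{MMO}.
\end{remark}

\begin{lemma}\label{pole}
If $V\neq0$ and $\dim V_r\le1$ for all $r$, then $\bar H_r\le0$ for some $r$ with $V_r\ne0$.
\end{lemma}

\begin{proof}
Different $V_r$ involve disjoint sets of powers of $q$. If the lemma were false, we would
therefore have $\ord\bar f>0$ for every nonzero $f\in V$. But the product of the
$\Gamma$-translates of $f$ is a nonzero polynomial in $j$, and its reduction has order at
most $0$.
\end{proof}

We will also need a multiplicity estimate. Its proof is the usual resultant argument, with
one extra step in characteristic $p$.

\begin{lemma}\label{mult}
Let $R\in\Fb[E_2,E_4,E_6]$ be a nonzero homogeneous polynomial of weight $K<p-1$. Then its
$q$-expansion satisfies $\ord R\le K(K+2)/12$.
\end{lemma}

\begin{proof}
We may assume that $R$ is irreducible. Let $s\le K/2$ be its degree in $E_2$. If $s=0$,
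then $\ord R\le K/12$. Let $s\ge1$, and let $\theta$ act on polynomials by Ramanujan's
formulas. If $R\nmid\theta R$, the resultant of $R$ and $\theta R$ with respect to $E_2$ is
a nonzero modular form of weight at most $(s+1)K+s(K+2)\le K(K+2)$. Its order is at least
$\ord R$, and the bound follows.

It remains to exclude $R\mid\theta R$. In that case $\theta R=aE_2R$, and the top
coefficient gives $a=(K-s)/12\in\Fp$. Put $\theta_a=\theta-aE_2$,
$\partial=\partial/\partial E_2$ and $R_i=\partial^iR$. The commutator $[\partial,\theta]$ is
multiplication by $k/12$ in weight $k$, so by induction
$$\theta_aR_i=-\frac{i(s-i+1)}{12}R_{i-1}.$$
Hence $\theta_a^{s+1}R_s=0$. On $q$-series $\theta_a$ is conjugate to $\theta$ by a power of
$\Delta$, so $\theta_a^p=\theta_a$. It follows that $\theta_aR_s$, and with it $R_{s-1}$, has
zero $q$-expansion. Write $R_{s-1}=fE_2+g$ with $f,g\in\Fb[E_4,E_6]$ and $f\ne0$. Since
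$E_{p-1}\equiv1$ and $E_{p+1}\equiv E_2$, we get $fE_{p+1}+gE_{p-1}=0$ in $\Fb[E_4,E_6]$. The
polynomials $E_{p-1}$ and $E_{p+1}$ are coprime \cite{Se}, so $E_{p-1}$ divides $f$. This is
impossible, because $f$ has weight less than $p-1$.
\end{proof}

\section{Supersingular $j$-invariants and the Igusa curve}

We recall some facts from \cite[V.2]{DR} and \cite[Chapters 12, 13]{KM}. Let $\mathcal X$ be
the normalization of the $j$-line over $\Z_p[\zeta_p]$ in $X_1(p)$, with scalars extended to
the integers of $\C_p$. Its special fibre is reduced. It consists of two smooth curves $I$
and $I'$, which meet exactly in their supersingular points. The cusps are disjoint sections
through the smooth locus. Those above the cusp $\infty$ of $X_0(p)$ meet $I$, and the others
meet $I'$.

The Gauss norm at $\infty$ is the norm attached to $I$, and $q$ is a local parameter on $I$
at $\infty$. The diamond operators $\dia a$, $a\in G$, make the \emph{Igusa curve} $I$ a
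Galois cover of the $j$-line with group $G$. This cover is split over $j=\infty$. It is
totally ramified over the supersingular $j$-invariants, of which there are at least
$(p-1)/12$. The remaining points of $I$ are called \emph{ordinary}, and they classify pairs
$(E,\pm\iota)$ with $\iota:\mu_p\hookrightarrow E$. If a function $f$ on $X_1(p)$ is
holomorphic in $\mathbb H$, then $\bar f$ is regular at the ordinary points.

\begin{lemma}\label{gon}
A nonconstant function $f$ on $I$ has degree at least $(p-1)/24$.
\end{lemma}

\begin{proof}
Let $\Fb(j,f)$ have degree $n$ over $\Fb(j)$ and genus $g$. If $n=1$, then
$\deg f\ge(p-1)/2$. Otherwise, let $s$ be the number of supersingular $j$-invariants. The
Hurwitz formula and Castelnuovo's inequality give
$$(n-1)(s-2)/2\le g\le(n-1)(\deg f-1).$$
So $\deg f\ge s/2$.
\end{proof}

\begin{lemma}\label{hecke}
Let $g$ be a function on $I$ which is a unit at the supersingular points, and whose
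expansion at each cusp is a power of $q$ times a unit of $\Fb[[q^p]]$. Suppose that at the
ordinary points $g$ has at most $p\ell/6$ zeros and at most $p\ell/6$ poles, where
$\ell<(p-1)/24$. Then the divisor of $g$ is supported on the cusps.
\end{lemma}

\begin{proof}
We use the familiar fact that an Eisenstein element of the Hecke algebra kills the cusps.
Put
$$g^\sharp(E,\iota)=\frac{\prod_{\varphi}g(E',\varphi\circ\iota)}{g(E,\iota)\,g(E,2\iota)^2},$$
where $\varphi:E\to E'$ runs over the three isogenies of degree $2$. On the Tate curve the
numerator is $g(q^{1/2})\,g(-q^{1/2})\,(\dia2g)(q^2)$. Hence the expansion of $g^\sharp$ at
every cusp is a unit of $\Fb[[q^p]]$. In particular $dg^\sharp=0$, so $g^\sharp$ is a $p$-th
power. All its zeros are ordinary, and there are at most $(3+3)p\ell/6=p\ell$ of them. By
Lemma \ref{gon}, $g^\sharp$ is constant.

Suppose that $g$ has an ordinary zero or pole. Choose one, $(E,\iota)$, for which the
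conductor of $\mathrm{End}(E)$ is divisible by the largest power of $2$. There is an isogeny
$\varphi:E_1\to E$ of degree $2$ such that the conductor for $E_1$ is twice that for $E$. The
other two isogenies of degree $2$ from $E_1$ double the conductor again \cite[\S4.2]{Ko}. So
at $(E_1,\varphi^{-1}\iota)$ exactly one factor of $g^\sharp$ has a zero or a pole, a
contradiction.
\end{proof}

For $s\in G$ consider the Siegel unit
$$\eta_s=q^{\frac p2B(s/p)}\prod_{n\ge1,\ n\equiv\pm s\ (\mathrm{mod}\ p)}(1-q^n).$$
The power $\eta_s^{12p}$ is a function on $X_1(p)$ without zeros in $\mathbb H$, and
$\dia a\eta_s^{12p}=\eta_{as}^{12p}$. Its expansion at a cusp above $0$ is
$(1-\zeta_p)^{12p}q$ times a unit of $\Z[\zeta_p][[q^{1/p}]]$ (see \cite{KL}, \cite{Y}).

\begin{lemma}\label{kummer}
Let $U=\prod_s\eta_s^{k(s)}$, with $k(s)\in12p\Z$ and $\sum k(s)=0$, and let $n$ be prime to
$p$. Suppose that $\bar U=g^n$, where $g$ is a function on $I$ which takes the same value at
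all supersingular points. Then $n$ divides every $k(s)$.
\end{lemma}

\begin{proof}
The expansions above show that $U$ is a unit along both $I$ and $I'$ and at the cusps above
$0$. So its divisor on $\mathcal X$ is supported on the cusps which meet $I$. The
multiplicities are those of $\bar U$, hence divisible by $n$. Adjoining $U^{1/n}$ therefore
defines a finite \'etale cover of $\mathcal X$.

This cover has the section $g$ over $I$. The restriction of $U$ to $I'$ is constant, so the
common value of $g$ on $I\cap I'$ defines a section over $I'$. The two sections glue. Since
$\mathcal X$ is proper over a henselian ring, the resulting section lifts to $\mathcal X$.
Thus $U^{1/n}$ is a function on $X_1(p)$.

We finish as in \cite{KL}. The expansion of $U^{1/n}$ has bounded denominators, and its
$n$-th power is integral. By Gauss's lemma it is integral. The exponents $k(s)/n$ in its
product expansion are then integers.
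\end{proof}

\section{A product formula modulo $p$}

\begin{theorem}\label{product}
Let $V$ be a modular invariant space fixed pointwise by $\Gamma(pM)$, where $p\ge5$ is prime
and $p\nmid M$. Suppose that $\ell<(p-1)/24$. For every $x\in\Fp^\times$ there is a function
$m:G\to\Z_{(p)}$ with the following properties.
\begin{itemize}
\item[(i)] The map $s\mapsto e(m(s))$ is a character of $G$.
\item[(ii)] For all $t\in G$,
$$\frac{\bar W_{xt^2}}{\bar W_x}=\prod_{s\in G}\left(\frac{\bar\eta_{st}}{\bar\eta_s}\right)^{m(s)}.$$
\item[(iii)] There is a constant $H$ such that
$\bar H_{xt^2}=H+\frac p2\sum_{s\in G}m(s)B(st/p)$ for all $t\in G$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $b=\dim V_x>0$. An element of $\Gamma$ congruent to
$\mathrm{diag}(t,t^{-1})$ modulo $p$ and to $1$ modulo $M$ maps $V_x$ onto $V_{xt^2}$, and it
commutes with $SL(2,\Z/M\Z)$. Put
$$u_t=W_{xt^2}/\eta^{2b(b-1)}.$$
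The group $\Gamma_1(p)$ acts on $u_t$ by a character of order dividing $p$, times a character
of $\Gamma$ which does not depend on $t$. So $u_t^{12p}$ and $(u_t/u_1)^p$ are functions on
$X_1(p)$, and $u_t^{12p}$ is proportional to $\dia tu_1^{12p}$. Consider the functions
$$g_a=(\bar u_a/\bar u_1)^p,\qquad a\in G,$$
on $I$. Up to constants, $\dia tg_a=g_{at}/g_t$. The diamond operators fix the supersingular
points, and $g_a^{12}$ is proportional to $\dia a\bar u_1^{12p}/\bar u_1^{12p}$. Hence $g_a$ is
a unit at these points.

\smallskip\noindent\emph{Claim:} The divisor of $g_a$ is supported on the cusps.

Let $Z_t$ be $1/(12p)$ times the ordinary part of the divisor of $\bar u_t^{12p}$. These
divisors are effective, and they all have the same degree. The analogous divisors for the
other $W_r$ are effective as well. Powers of $\eta$ contribute nothing, because
$\Delta^{p-1}\equiv\Delta^{p-1}/E_{p-1}^{12}$ is a unit at the ordinary points. By Lemma
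\ref{factor} and (\ref{index}), $6\sum_tZ_t$ is therefore bounded by the divisor of zeros of
$\bar R_V(j)$ on $I$, whose degree is at most $\ell|G|$. So $\deg Z_t\le\ell/6$. The ordinary
part of the divisor of $g_a$ is $p(Z_a-Z_1)$, and Lemma \ref{hecke} proves the claim.
\smallskip

For a nontrivial character $\omega$ of $G$, the sum $\sum\omega(s)B(s/p)$ is a nonzero
multiple of $L(2,\bar\omega)\neq0$. Hence there is a unique $m:G\to\Q$ with $m(1)=0$ which
satisfies (iii). Choose $N\geq1$ such that $Nm(s)\in12\Z$ for all $s$. Then
\begin{equation}\label{gN}
g_a^N=\prod_s(\bar\eta_{as}/\bar\eta_s)^{Npm(s)}=\prod_s\bar\eta_s^{\,Np(m(s/a)-m(s))}.
\end{equation}
Indeed, the product is the quotient of a diamond translate of a function by that function,
so it too is a unit at the supersingular points. It has no ordinary zeros or poles. By (iii),
both sides have the same order at every cusp.

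If a product $\prod_{p\nmid n}(1-q^n)^{k_n}$ is a $p$-th power in $\Fb[[q]]$, then its
logarithmic derivative vanishes, and so $p\mid k_n$ for all $n$. The left side of (\ref{gN})
is a power of $q$ times an $Np$-th power. Taking $p$-th roots repeatedly, we find that
$m(s/a)-m(s)\in\Z_{(p)}$. Thus $m$ takes values in $\Z_{(p)}$. Since $1+q\Fb[[q]]$ is
torsion-free, (ii) follows.

For $a,a'\in G$, the function $g_{aa'}/(g_ag_{a'})$ is proportional to $\dia{a'}g_a/g_a$. So
it takes the same value at all supersingular points. By (\ref{gN}), its $N$-th power is
$\prod\bar\eta_s^{\,Np\mu(s)}$, where
$$\mu(s)=m(s/aa')-m(s/a)-m(s/a')+m(s).$$
Apply Lemma \ref{kummer}, with $n$ the part of $N$ prime to $p$. It gives $\mu(s)\in\Z[1/p]$,
and hence $\mu(s)\in\Z$. The case $s=aa'$ is (i).
\end{proof}

\begin{remark}
Let $V$ be irreducible of prime level $13$, with $d=6$ and $\ell=0$. Number the exponents so
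that $13h_{i+1}\equiv4\cdot13h_i\pmod{13}$. One checks that $\sum_{i=0}^512^i$ and
$\sum_{i=0}^512^iB(2^i/13)$ both vanish modulo $19$. So (iii) gives
$$\sum_{i=0}^5 12^ih_i\equiv0\pmod{19},$$
whatever the central charge and the accessory parameter may be. This can be tested on the
spaces with $\ell=0$ and $c=\frac{10}{13},\frac{190}{13},\frac{230}{13}$ in \cite{DLS}. Their
vectors $13(h_i+c/24)$ are
$$(15,10,3,1,6,0),\qquad(12,21,18,19,10,0),\qquad(20,22,17,10,21,0),$$
and all three satisfy the congruence.
\end{remark}

\section{Sums of Bernoulli polynomials}

Call a sequence of irreducible spaces of prime level \emph{small} if $(c+\ell)/d\to0$. A
nonconstant modular function has a pole, and the exponents lie in $\frac1{12p}\Z$. Hence
$c\ge2/p$, and so $p\to\infty$ along a small sequence. We suppress the index of the sequence,
and the symbol $o(\cdot)$ refers to it. For $r\ne0$ we now have $\dim V_r\le1$, so $H_r$ is a
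single exponent when $V_r\neq0$.

We will use the theorem of Green and Sanders \cite[Theorem 1.3]{GS}. For a function $f$ on
$\Fp$, put $\|f\|_A=\frac1p\sum_t|\sum_sf(s)e_p(st)|$. This norm is submultiplicative. The
theorem says that an integer-valued function with $\|f\|_A\le C$ is a signed sum of $O_C(1)$
indicator functions of cosets. In $\Fp$, a coset is a point or the whole group.

\begin{proposition}\label{limit}
Take a small sequence, and for each term choose $x\in\Fp^\times$ with $V_x\ne0$. After passing
to a subsequence, there are fixed nonzero integers $m_1,\dots,m_k$, fixed nonzero vectors
$v_1,\dots,v_k\in\Z^n$ which are distinct up to sign, a fixed $\beta\in\R$, and a vector
$\lambda\in\Fp^n$ for each term, with the following properties.
\begin{itemize}
\item[(i)] For each nonzero $v\in\Z^n$ we have $v\cdot\lambda\ne0$ for large $p$. Hence the
points $y_t=t\lambda/p$ become equidistributed in $(\R/\Z)^n$.
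\item[(ii)] For $t\ne0$ we have $\bar H_{xt^2}=H+\frac p2\sum_im_iB(v_i\cdot y_t)$, where $H$
does not depend on $t$ and $H/p\to\beta$.
\item[(iii)] The function $\Psi(y)=\beta+\frac12\sum m_iB(v_i\cdot y)$ is nonnegative, and the
quadratic form $\sum m_i(v_i\cdot y)^2$ is nonzero.
\item[(iv)] If $d\le(p+1)/2$ throughout, then $\beta\le1/24$.
\end{itemize}
\end{proposition}

\begin{proof}
For large $p$, Theorem \ref{product} applies. Let $m_0$ be $m$ minus its mean, viewed as an
even function on $\Fp$ with $m_0(0)=0$. Put
$$\phi(t)=\frac12\sum_{s\in G}m_0(s)B(st/p),\qquad \hat m(t)=\sum_{s\in\Fp}m_0(s)e_p(st).$$
Then $\phi(0)=0$ and $\phi$ has mean zero. For $t\ne0$ we have
$\bar H_{xt^2}=H'+p\phi(t)$, where $H'$ is the mean of the $\bar H_{xt^2}$. All exponents are
at least $-c/24$, and $\sum_r\bar H_r\le d(d-1)/12$. Therefore
\begin{equation}\label{mean}
-\frac c{24}\le H'\le\frac2{p-1}\left(\frac{d(d-1)}{12}+\frac{dc}{24}\right).
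\end{equation}
So $\phi$ is bounded below by an absolute constant, and hence $\frac1p\sum|\phi(t)|=O(1)$. The
Fourier series of $B$ and M\"obius inversion give
$$\phi(t)=\frac1{4\pi^2}\sum_{a\ge1}\frac{\hat m(at)}{a^2},\qquad
\hat m(t)=4\pi^2\sum_{a\ge1}\frac{\mu(a)}{a^2}\phi(at).$$
It follows that $\|m_0\|_A=O(1)$, and so $\|e(m_0)\|_A\le e^{2\pi\|m_0\|_A}=O(1)$. A nontrivial
Dirichlet character modulo $p$ has norm $(p-1)/\sqrt p$. Thus for large $p$ the character in
Theorem \ref{product}(i) is trivial, and $m$ is integer-valued.

By the Green-Sanders theorem we can subtract an integer from $m$ so that $\sum|m(s)|=O(1)$.
This changes only the constant $H$ in Theorem \ref{product}(iii), and now $H=H'+O(1)$. Pass to
a subsequence along which $H/p$ tends to a limit $\beta$ and $m$ has fixed nonzero values
$m_1,\dots,m_k$, taken at $\pm s_1,\dots,\pm s_k$. Then (iv) follows from (\ref{mean}).

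By a diagonal argument we may assume that, for each $a\in\Z^k$, the congruence
$\sum a_is_i\equiv0\pmod p$ either holds for all large $p$ or fails for all large $p$. The
vectors $a$ of the first kind form a subgroup with torsion-free quotient $\Z^n$. Let $v_i$ be
the images of the standard basis vectors. For large $p$ there is $\lambda\in\Fp^n$ with
$v_i\cdot\lambda=s_i$. This gives (i), by Weyl's criterion, and (ii). Since
$\Psi(y_t)\ge-o(1)$ uniformly, $\Psi$ is nonnegative.

Finally, $p\bar H_r\equiv r$ and $p^2B(s/p)\equiv s^2$ modulo $p$. Comparing $t=1$ and $t=2$ in
(ii), we get $\sum m_i(v_i\cdot\lambda)^2=2x\ne0$ in $\Fp$. So the quadratic form in (iii) is
nonzero.
\end{proof}

The function $\Psi$ is the order at infinity of a theta quotient in the sense of \cite{GSZ}.
The next lemma is a variant, for quotients, of Skoruppa's description of Jacobi forms of
weight $1/2$ (see \cite[\S12]{GSZ}).

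\begin{lemma}\label{half}
Let $m_1,\dots,m_k$ be nonzero integers, $k\ge1$, and let $v_1,\dots,v_k\in\Z^n$ be nonzero and
distinct up to sign. Suppose that $\psi(y)=1+12\sum m_iB(v_i\cdot y)$ is nonnegative. Then
either $k=1$ and $m_1=1$, or $k=2$ and, after renumbering, $v_2=\pm2v_1$, $m_1=-1$, $m_2=1$.
\end{lemma}

\begin{proof}
By restricting to a sufficiently general rational line and rescaling, we may assume that
$n=1$ and that the $v_i$ are distinct positive even integers. Let
$$\vartheta(\tau,z)=q^{1/8}(\zeta^{1/2}-\zeta^{-1/2})
\prod_{a\ge1}(1-q^a)(1-q^a\zeta)(1-q^a\zeta^{-1}),\qquad\zeta=e(z),$$
and put $J=\eta\prod_i(\vartheta(\tau,v_iz)/\eta)^{m_i}$. This is a meromorphic Jacobi form of
weight $1/2$ and integral index $M=\frac12\sum m_iv_i^2$. Its order at a torsion point of
exact order $N$ is $\sum_{N\mid v_i}m_i$.

The sum of $B(a/N)$ over all $(a,b)\in(\Z/N\Z)^2$ equals $1/6$ for every $N$. So its sum over
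the pairs of exact order $N$ vanishes when $N>1$. Consequently the mean of $\psi(a/N)$ over
the pairs of exact order $N$ is
$$1+2\sum_{N\mid v_i}m_i .$$
This mean is nonnegative, so $\sum_{N\mid v_i}m_i\geq0$ and $J$ is holomorphic. Taking
$N=\max v_i$ shows that $J$ has zeros, so $M>0$.

If $y\in\R$ and no $v_iy$ is an integer, the product gives
$q^{My^2}J(\tau,y\tau+y')=O(|q|^{\psi(y)/24})$, uniformly in $y'\in\R$. Hence every monomial
$q^a\zeta^b$ in $J$ satisfies $a+by+My^2\ge0$ for all real $y$, that is, $4Ma\ge b^2$. The
coefficients in the theta decomposition of $J$ \cite[\S5]{EZ} thus form a holomorphic
vector-valued form of weight $0$ for a unitary representation. By the maximum principle they
are constant. So $4Ma=b^2$ for every monomial of $J$.

The lowest coefficient of $J$ in $q$, which is $\prod(\zeta^{v_i/2}-\zeta^{-v_i/2})^{m_i}$,
therefore has the form $\zeta^b\mp\zeta^{-b}$. The functions $\zeta^{v/2}-\zeta^{-v/2}$ are
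multiplicatively independent, so the two signs give the two cases of the lemma.
\end{proof}

\section{Representations of dimension at least $p-1$}

In this section norms are archimedean. We first show that a small central charge forces the
components with small exponents to overlap with their images under $S$.

\begin{lemma}\label{overlap}
Let $F=(f_i)$ be a basis of $V$ with $F(\gamma\tau)=\rho(\gamma)F(\tau)$, where $\rho$ is
unitary and $\rho(T)$ is diagonal. Let $w$ be a positive integer with $c\le w\le d$, and let
$$w/24\le a_i\le\ord f_i+w/12 .$$
Let $P$ be the projection onto the coordinates with $a_i\le16w$, and put
$Q=\rho(S)^{-1}P\rho(S)$. Then $\tr(PQPQ)\ge w/16$.
\end{lemma}

\begin{proof}
Put $F_1=\eta^{2w}F$ and $\Phi=F_1\wedge\theta F_1\wedge\dots\wedge\theta^{w-1}F_1$. This is a
nonzero cusp form of weight $k=w(2w-1)$ with a unitary multiplier. The invariant function
$(\mathrm{Im}\,\tau)^{k/2}\|\Phi(\tau)\|$ attains its maximum at a point $\tau_0$ of the
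standard fundamental domain. Let $\Pi$ be the orthogonal projection onto the $w$-dimensional
subspace of $\C^d$ which corresponds to $\Phi(\tau_0)$. Let $\mathsf H=\mathrm{diag}(a_i)$,
acting on the exterior power as a derivation.

Let $\tau$ be any point where the maximum is attained, and let $0<y'<y=\mathrm{Im}\,\tau$. The
function $e(-(z-iy')\mathsf H)\Phi(z)$ is holomorphic and bounded for $\mathrm{Im}\,z\ge y'$. On
the boundary its norm is $\|\Phi(z)\|$. The Phragm\'en-Lindel\"of principle gives
$$\|e^{2\pi(y-y')\mathsf H}\Phi(\tau)\|\le(y/y')^{k/2}\|\Phi(\tau)\|.$$
Letting $y'\to y$, we obtain
$\langle\mathsf H\Phi(\tau),\Phi(\tau)\rangle\le\frac k{4\pi y}\|\Phi(\tau)\|^2$. For
$\tau=\tau_0$ and $\tau=S\tau_0$ this reads
$$\tr(\Pi\mathsf H)\le\frac k{4\pi\,\mathrm{Im}\,\tau_0},\qquad
\tr(\Pi\rho(S)^{-1}\mathsf H\rho(S))\le\frac k{4\pi\,\mathrm{Im}\,S\tau_0}.$$
Since $\tr(\Pi\mathsf H)\ge w^2/24$, the first inequality gives $\mathrm{Im}\,\tau_0<4$. Then
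$\mathrm{Im}\,S\tau_0>1/5$, and both traces are less than $w^2$.

It follows that $\tr(\Pi(1-P))$ and $\tr(\Pi(1-Q))$ are at most $w/16$. In the Hilbert-Schmidt
norm, $\|(1-QP)\Pi\|_2\le\sqrt w/2$. Therefore $\tr(\Pi PQP)=\|QP\Pi\|_2^2\ge w/4$. The
Cauchy-Schwarz inequality now gives $\tr((PQP)^2)\ge w/16$.
\end{proof}

Let $\sigma$ be a unitary irreducible representation of $SL(2,\Fp)$, and let $\Pi_r$ be the
projection onto the $e_p(r)$-eigenspace of $\sigma(T)$. For $x,\xi\in\Fp^\times$ put
$$X_{x,\xi}=\sum_{t\in\Fp}e_p(\xi t)\,\Pi_{xt^2},\qquad
Y_{x,\xi}=\sigma(S)^{-1}X_{x,\xi}\,\sigma(S).$$
These operators are Hermitian, of norm at most $2$.

\begin{lemma}\label{free}
Suppose that $\dim\sigma\ge p-1$. Let $X,X'$ be operators of the first kind and $Y,Y'$
operators of the second kind. Let $Z$ be a linear combination of the $\Pi_r$. Then, with
absolute constants,
$$\tr(ZY)=O(\|Z\|\sqrt p),\qquad\tr(XYX'Y')=O(\sqrt p).$$
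\end{lemma}

\begin{proof}
We use the Weil representation on functions on $L=\Fp\times\Fp$ or $L=\mathbb F_{p^2}$
\cite[\S4.1]{Bu}. Here $T$ is multiplication by $e_p(\Nm z)$, and $S$ is, up to sign, the
unitary Fourier transform for the pairing $\Tr(z\bar z')$. Let $L^1$ be the group of elements
of norm one. Then $\sigma$ is the eigenspace of a character $\omega$ of $L^1$ which is not of
order two. (The Steinberg representation corresponds to $L=\mathbb F_{p^2}$ and $\omega=1$.)

The operator $X_{x,\xi}$ is multiplication by $\frac1p\sum_{u\ne0}\sum_te_p(\xi t+u(\Nm z-xt^2))$.
Evaluating the Gauss sums in its Fourier transform, we find that $Y_{x,\xi}$ is convolution with
$$\pm\frac1p\leg{\Nm z-\gamma}{p},\qquad\gamma=\frac{\xi^2}{4x}.$$
For $z\in L^\times$, the image of $\Pi_{\Nm z}$ is spanned by the unit vector
$\mathbf b_z=|L^1|^{-1/2}\sum_{\zeta\in L^1}\omega(\zeta)\delta_{\zeta z}$. For
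$t,t'\in\Fp^\times$ we get
\begin{equation}\label{entry}
\langle Y_{x,\xi}\mathbf b_{t'z'},\mathbf b_{tz}\rangle=\pm\frac1p\leg{tt'}p
K\!\left(\frac{t^2\Nm z+t'^2\Nm z'-\gamma}{tt'}\right),
\end{equation}
where
$$K(b)=\sum_{\zeta\in L^1}\omega(\zeta)\leg{b-\Tr(\zeta z'\bar z)}p .$$

Over $\Fb$, and after rescaling $b$ and $\zeta$, the summand of $K$ comes from the tensor
product of a Kummer sheaf $\mathcal L_\omega(\zeta)$ and the quadratic Kummer sheaf of
$b-\zeta-\zeta^{-1}$. This sheaf is nonconstant for every $b$. For $b\ne\pm2$ it is ramified at
two points of $\mathbb G_m$. For $b=\pm2$ it is nonconstant because $\omega$ is not of order
two. By Weil's bound, $K(b)=O(\sqrt p)$. So the entries (\ref{entry}) are $O(p^{-1/2})$. Since
$\Pi_0$ has rank at most $2$, the first estimate follows.

For $b\neq\pm2$, the function $-K$ is the trace function of the first direct image with
compact supports, $\mathcal F$, of the sheaf above. It has rank $2$ and weights at most $1$.
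The family lifts to the Witt ring of $\Fb$, and its singular locus, which consists of $0$,
$\infty$ and the roots of $\zeta^2-b\zeta+1$, is \'etale over $b\ne\pm2$. Hence $\mathcal F$ is
lisse on the lifted base, and so it is tamely ramified by Abhyankar's lemma \cite[4.7.1]{Ka}.
The same holds for the complex conjugate $\bar K$.

Now let $X=X_{x,\xi}$ and $X'=X_{x',\xi'}$, and choose $z,z'$ of norms $x,x'$. By (\ref{entry}),
$$\tr(XYX'Y')=\pm\frac1{p^2}\sum_{t,t'\ne0}e_p(\xi t+\xi't')K(b_1)\bar K(b_2)+O(1),$$
where $b_i=(xt^2+x't'^2-\gamma_i)/(tt')$ and $\gamma_1,\gamma_2$ belong to $Y,Y'$. Fix $t'$. Then
$b_1$ and $b_2$ are nonconstant functions of $t$ of degree at most $2$. Outside a bounded number
of points, $K(b_1)\bar K(b_2)$ is therefore the trace function of a tame lisse sheaf of rank $4$
and weights at most $2$. Its twist by the Artin-Schreier sheaf of $\xi t$ has all slopes equal
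to $1$ at infinity. Thus $H^2_c$ vanishes, and $H^1_c$ has bounded dimension by the
Grothendieck-Ogg-Shafarevich formula. By Deligne's theorem \cite{De}, the sum over $t$ is
$O(p^{3/2})$. Summing over $t'$ gives the second estimate.
\end{proof}

\begin{proposition}\label{weil}
In a small sequence, $d=(p\pm1)/2$ for all but finitely many terms.
\end{proposition}

\begin{proof}
Suppose that $d\ge p-1$ along a subsequence. Apply Proposition \ref{limit} for a square $x$ and
for a nonsquare $x$, and mark the resulting objects with the index $x$. Fix a small $\delta>0$
and put $w=\lceil\delta p\rceil$. Apply Lemma \ref{overlap}, with $a_i=H_r+w/12$ on $V_r$ for
$r\ne0$, and with $a_i=w/24$ on $V_0$. For large $p$ it gives
\begin{equation}\label{lower}
\tr(PQPQ)\ge\delta p/16 .
\end{equation}
By (\ref{defect}), $H_{xt^2}/p=\Psi_x(y_t)+o(1)$ uniformly. So, for large $p$, every coordinate
$xt^2\neq0$ retained by $P$ satisfies $\Psi_x(y_t)\le17\delta$.

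The function $\Psi_x$ is nonnegative. It is quadratic on each of finitely many polytopes, with
a fixed nonzero quadratic part. Hence the set where $\Psi_x\le17\delta$ has measure
$O(\sqrt\delta)$. Choose an even trigonometric polynomial $\alpha_x$ with $0\le\alpha_x\le2$, which
is at least $1$ on this set and has mean $O(\sqrt\delta)$. Here the implied constants do not
depend on $\delta$. Let $a$ be the larger of the two means. Write the nonconstant part of
$\alpha_x$ as $\sum_v2c_{x,v}\cos(2\pi v\cdot y)$, and put
$$X=\sum_{x,v}c_{x,v}X_{x,v\cdot\lambda_x},\qquad Y=\sigma(S)^{-1}X\sigma(S).$$
These are defined for large $p$, by Proposition \ref{limit}(i).

We have $P\le a+X$ outside the image of $\Pi_0$, whose dimension is at most $2$. For positive
operators, $\tr(PQPQ)$ is increasing in each of $P$ and $Q$. Hence
$$\tr(PQPQ)\le\tr\big((a+X)(a+Y)(a+X)(a+Y)\big)+O_\delta(1).$$
Expand the right side. By Lemma \ref{free}, the terms with exactly one factor $Y$ are
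$O_\delta(\sqrt p)$, and so is $\tr(XYXY)$. Conjugation by $\sigma(S)$ exchanges $X$ and $Y$, so the
same holds for the terms with exactly one factor $X$. By equidistribution,
$\tr X^2=O(\sqrt\delta\,p)$ for large $p$. Therefore
$$\tr(PQPQ)\le a^4d+2a^2\tr X^2+O_\delta(\sqrt p)=O(\delta^{3/2}p)+O_\delta(\sqrt p).$$
This contradicts (\ref{lower}) if $\delta$ is small enough.
\end{proof}

\section{The classification}

\begin{theorem}\label{main}
There is an absolute constant $\varepsilon>0$ with the following property. If $V$ is an
irreducible modular invariant space of prime level $p$ and
$$c(V)+\ell(V)\le\varepsilon\dim V,$$
then $V$ is one of $\Theta_p(2,1)$, $\Theta_p(6,3)$, $\Theta_p(2,3)$, $\Theta_p(6,1)$.
\end{theorem}

\begin{proof}
Otherwise there is a small sequence with no term of this form. By Proposition \ref{weil} we may
assume that $d=(p-1)/2$ throughout, or that $d=(p+1)/2$ throughout. Apply Proposition
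\ref{limit}. Since $\beta\le1/24$, the hypothesis of Lemma \ref{half} holds. Compare its two cases
with (\ref{et}), after multiplying $x$ by a square. We find a space $\Theta_p(\nu,\kappa)$ of
dimension $d$ and a rational number $n$ such that
\begin{equation}\label{shift}
\bar H_{xt^2}=e_t-\frac n6,\qquad1\le t\le\frac{p-1}2 .
\end{equation}

Let $\sigma\otimes\chi$ and $\sigma'\otimes\chi'$ be the representations of $V$ and of
$\Theta_p(\nu,\kappa)$, and write $e(e_t)=\chi'(T)e_p(x't^2)$. Then (\ref{shift}) gives
$$\chi(T)e_p(xt^2)=e(-n/6)\chi'(T)e_p(x't^2).$$
Taking $t=1,2$ we get $x=x'$, and so $\sigma\cong\sigma'$. The element $-1$ acts trivially on both
spaces. Hence $\chi'/\chi$ has order dividing $6$, and $n\in\Z$.

It follows that $\eta^{4n}V$ has a basis $F=(F_t)$ of weight $2n$ which transforms by the same
matrices as $\vartheta=(\vartheta_t)$. The eigenvalues of $T$ are simple, so $F_t$ spans
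$\eta^{4n}V_{xt^2}$. For $t\ne0$ we have $\ord F_t=e_t-\delta_t$, where $\delta_t\ge0$ and
$\sum\delta_t\le\ell/6$ by (\ref{defect}).

Suppose that $d=(p-1)/2$. Summing (\ref{shift}) and using (\ref{defect}) gives $|n|d\le\ell$, so
$n=0$. By Lemma \ref{rigid}, $F$ is a constant multiple of $\vartheta$, a contradiction.

Now let $d=(p+1)/2$. Comparing the sums of the exponents, we get
\begin{equation}\label{zero}
H_0=e_0+\frac{n(d-1)}6+\sum_{t\ne0}\delta_t-\frac\ell6,\qquad e_0=\frac{\kappa(d-1)}{12}.
\end{equation}
If $n<0$, then $\bar H_{xt^2}\geq\frac16-\frac18>0$ for all $t\ne0$. Lemma \ref{pole} gives
$-c/24\le H_0\le\bar H_0\le0$. By (\ref{zero}), $(\kappa+2n)(d-1)=o(d)$. This is impossible,
because $\kappa$ is odd.

So $n\ge0$. Some $e_t$ with $t\neq0$ is negative, so (\ref{shift}) gives $n\le c/4=o(d)$. By
(\ref{zero}),
\begin{equation}\label{high}
\ord F_0\ge e_0+\frac{nd-\ell}6 .
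\end{equation}
Lemma \ref{rigid} applies with $\delta\le\ell/3$, and gives $F=\sum_{k\le n}g_kD^k\vartheta$. If
$n=0$, we again have $V=\Theta_p(\nu,\kappa)$, a contradiction.

Finally, let $n\ge1$. Scale $F$ so that the polynomials $g_k\in\C[E_4,E_6]$ are $p$-integral and
do not all reduce to zero. Since $D\eta=0$, the series $\eta^\kappa F_0$ is a nonzero multiple of
$\sum g_kD^k(\eta(p\tau)^\kappa)$, where the iterates of $D$ now start in weight $\kappa/2$. We have
$\theta(\eta(p\tau)^\kappa)\equiv0\pmod p$. So this sum reduces to $R\cdot\eta(p\tau)^\kappa$, where
$$R=\sum_{k\le n}g_kD^k(1)\in\Fb[E_2,E_4,E_6]$$
is homogeneous of weight $2n$. The polynomial $D^k(1)$ has degree $k$ in $E_2$, with leading
coefficient $(-24)^{-k}\kappa(\kappa+2)\cdots(\kappa+2k-2)$. This is prime to $p$, so $R\ne0$. By
(\ref{high}) and Lemma \ref{mult},
$$\frac{nd}{12}\le\frac{nd-\ell}6\le\ord R\le\frac{n(n+1)}3 .$$
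Thus $n+1\ge d/4$, which contradicts $n=o(d)$.
\end{proof}

We may and do assume that $\varepsilon\le1/2$.

\begin{corollary}\label{primed}
Let $V$ be a modular invariant space of prime dimension $d\ge5$, for example the span of the
characters of a strongly rational vertex operator algebra. Suppose that $V$ is irreducible, or
that its exponents are distinct modulo $1$. If $c+\ell\le\varepsilon d$, then one of the following
holds.
\begin{itemize}
\item[(i)] The number $p=2d+1$ is prime, and $V$ is $\Theta_p(2,1)$ or $\Theta_p(6,3)$.
\item[(ii)] The number $p=2d-1$ is prime, and $V$ is $\Theta_p(2,3)$ or $\Theta_p(6,1)$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that the exponents are distinct modulo $1$ and that $V=V'\oplus V''$, with both summands
invariant and nonzero. The exponents of $V$ are then those of $V'$ together with those of $V''$.
So
$$\ell(V)=\ell(V')+\ell(V'')+\dim V'\dim V''\ge d-1,$$
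which is too large. Thus $V$ is irreducible in either case.

Its representation is a tensor product of irreducible representations of groups
$SL(2,\Z/p^a\Z)$, for distinct primes $p$. One factor has dimension $d$ and the others are
characters. For that factor take $a$ minimal. Since $d$ divides the order of the group, $p\ge5$.
If $a\ge2$, Clifford's theorem shows that $d$ is divisible by the size of a nonzero orbit of
$SL(2,\Fp)$ on $\mathfrak{sl}_2(\Fp)$. These sizes are $p(p\pm1)$ and $(p^2-1)/2$, and they are all
composite. So $a=1$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The range in Theorem \ref{main} has the correct order of magnitude in each variable. Let
$V=\Theta_p(2,1)$ with $p\ge11$. The space $\eta^{-4}\theta V$, whose Wronskian is studied in
\cite{MMO}, has $c<5$ and $\ell=d$. The Wronskians of the $(d-1)$-element subsets of a basis of $V$,
divided by $\eta^{2(d-1)(d-2)}$, span a space with exponents $(d-1)/6-e_t$. It has $\ell=0$ and
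$c=(p-3)(p-4)/p<2d$. Both spaces are irreducible of prime level $p$, and neither is one of the
$\Theta_p(\nu,\kappa)$.
\end{remark}

\begin{remark}
For composite levels the list must be longer, since the characters of all Virasoro minimal
models and of $A_1^{(1)}$ at every positive integral level span spaces with $\ell=0$ and $c<3$.
When $\dim V_r>1$, Theorem \ref{product} controls only sums of exponents. It would be interesting
to know whether every irreducible space of large dimension with $c+\ell=o(d)$ comes from unary
theta series.
\end{remark}

\begin{thebibliography}{MMO}

\bibitem[Bu]{Bu} D. Bump, \emph{Automorphic Forms and Representations}, Cambridge Univ. Press, 1997.

\bibitem[De]{De} P. Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} \textbf{52} (1980), 137--252.

\bibitem[DR]{DR} P. Deligne and M. Rapoport, Les sch\'emas de modules de courbes elliptiques,
Lecture Notes in Math. 349, Springer, 1973, 143--316.

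\bibitem[DLN]{DLN} C. Dong, X. Lin and S.-H. Ng, Congruence property in conformal field theory,
\emph{Algebra Number Theory} \textbf{9} (2015), 2121--2166.

\bibitem[DLS]{DLS} Z. Duan, K. Lee and K. Sun, Hecke relations, cosets and the classification of
2d RCFTs, arXiv:2206.07478.

\bibitem[ES]{ES} W. Eholzer and N.-P. Skoruppa, $SL(2,\Z)$-invariant spaces spanned by modular
units, arXiv:q-alg/9704004.

\bibitem[EZ]{EZ} M. Eichler and D. Zagier, \emph{The Theory of Jacobi Forms}, Birkh\"auser, 1985.

\bibitem[GoS]{GoS} S. Govindarajan and A. Sadanandan, Updating the holomorphic modular bootstrap,
arXiv:2604.11277.

\bibitem[GS]{GS} B. Green and T. Sanders, A quantitative version of the idempotent theorem in
harmonic analysis, \emph{Ann. of Math.} \textbf{168} (2008), 1025--1054.

\bibitem[GSZ]{GSZ} V. Gritsenko, N.-P. Skoruppa and D. Zagier, Theta blocks, arXiv:1907.00188.

\bibitem[KLP]{KLP} J. Kaidi, Y.-H. Lin and J. Parra-Martinez, Holomorphic modular bootstrap
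revisited, arXiv:2107.13557.

\bibitem[Ka]{Ka} N. Katz, \emph{Sommes exponentielles}, Ast\'erisque 79, 1980.

\bibitem[KM]{KM} N. Katz and B. Mazur, \emph{Arithmetic Moduli of Elliptic Curves}, Princeton
Univ. Press, 1985.

\bibitem[Ko]{Ko} D. Kohel, \emph{Endomorphism rings of elliptic curves over finite fields},
Ph.D. thesis, Berkeley, 1996.

\bibitem[KL]{KL} D. Kubert and S. Lang, \emph{Modular Units}, Springer, 1981.

\bibitem[MM]{MM} C. Marks and G. Mason, Structure of the module of vector-valued modular forms,
arXiv:0901.4367.

\bibitem[MMS]{MMS} S. Mathur, S. Mukhi and A. Sen, On the classification of rational conformal
field theories, \emph{Phys. Lett. B} \textbf{213} (1988), 303--308.

\bibitem[Mi]{Mi} A. Milas, Modular invariance, modular identities and supersingular
$j$-invariants, arXiv:math/0512606.

\bibitem[MMO]{MMO} A. Milas, E. Mortenson and K. Ono, Number theoretic properties of Wronskians
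of Andrews-Gordon series, arXiv:math/0512623.

\bibitem[Se]{Se} J.-P. Serre, Congruences et formes modulaires (d'apr\`es H. P. F.
Swinnerton-Dyer), S\'eminaire Bourbaki, Exp. 416, 1972.

\bibitem[SS]{SS} J.-P. Serre and H. Stark, Modular forms of weight $1/2$, Lecture Notes in Math.
627, Springer, 1977, 27--67.

\bibitem[Y]{Y} Y. Yang, Modular units and cuspidal divisor class groups of $X_1(N)$,
arXiv:0712.0629.

\bibitem[Zh]{Zh} Y. Zhu, Modular invariance of characters of vertex operator algebras,
\emph{J. Amer. Math. Soc.} \textbf{9} (1996), 237--302.

\end{thebibliography}
\end{document}
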